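\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm,mathtools,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{recollection}[definition]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{0}}
\newcommand{\bo}{\bm{1}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Bridge}{\ms{Bridge}}
\newcommand{\Gel}{\ms{Gel}}
\newcommand{\gel}{\ms{gel}}
\newcommand{\ungel}{\ms{ungel}}
\newcommand{\unit}{\ms{unit}}
\newcommand{\void}{\ms{void}}
\newcommand{\bool}{\ms{bool}}
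\newcommand{\nat}{\ms{nat}}
\newcommand{\refl}{\ms{refl}}
\newcommand{\id}{\ms{id}}
\newcommand{\Head}{\ms{Head}}
\newcommand{\Nf}{\ms{Nf}}
\newcommand{\Poly}{\ms{Poly}}
\newcommand{\eval}{\ms{eval}}
\newcommand{\El}{\ms{El}}
\newcommand{\At}{\ms{At}}
\newcommand{\Tel}{\ms{Tel}}
\newcommand{\Ty}{\ms{Ty}}
\newcommand{\Tm}{\ms{Tm}}
\newcommand{\Tot}{\ms{Tot}}
\newcommand{\Env}{\ms{Env}}
\newcommand{\Mod}{\ms{Mod}}
\newcommand{\Can}{\ms{Can}}
\newcommand{\sort}{\ms{sort}}
\newcommand{\susp}{\ms{susp}}
\newcommand{\src}{\ms{src}}
\newcommand{\tgt}{\ms{tgt}}

\title{Full Completeness for Parametric Cubical Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the internal parametricity of Cavallo and Harper's parametric cubical type theory is complete. For every signature and type of the logical framework LF, and in particular for every simple type of any order, the corresponding type of polymorphic functions is equivalent, inside the theory, to the set of its normal $\lambda$-terms. No Kripke relations or further axioms are needed. The result fails for each system of the $\lambda$-cube that is not contained in LF. We also show that bridges commute with pushouts, and deduce a general formula for polymorphic functions into higher inductive types.
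\end{abstract}

\section{Introduction}

This paper measures the strength of internal parametricity. \emph{Parametric cubical type theory} \cite{CH19,CH21} adds to cubical type theory the bridge dimensions of Bernardy, Coquand, and Moulin \cite{BCM15}. Its central theorem, \emph{relativity}, identifies the bridges between two types with the type-valued relations between them. Cavallo and Harper use it to calculate several polymorphic types: those of the identity function, of Leibniz equality, and of endomaps of suspensions and smash products. Later work, in this and related theories, treats Church encodings of inductive and higher inductive types \cite{VND24,ACKS24,Abe24}.

Calculations of this kind compare an arbitrary algebra with an initial one along the graph of a homomorphism. That method is not available at higher order. In the type
\begin{equation}\label{eq:hoas}
(X:\UU)\to(X\to X\to X)\to((X\to X)\to X)\to X,
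\end{equation}
for example, the hypotheses do not describe an algebra for a functor. Atkey \cite{Atk09} showed that this type encodes the closed untyped $\lambda$-terms in a model with a stronger, \emph{Kripke} form of parametricity. Van Muylder, Nuyts, and Devriese \cite{VND25} recently adapted his argument to type theory by combining binary parametricity with a second, nullary kind. We show that the original theory already suffices, for this type and for every other type of its kind.

\paragraph{Theory}
Let $\Sigma$ be a signature of the logical framework LF \cite{HHP93} and let $A$ be a type over it. Write $\Mod(\Sigma)$ for the type of interpretations of $\Sigma$ in the universe $\UU$, and $\Can(\Sigma;A)$ for the set of $\beta$-normal, $\eta$-long terms of type $A$. Our main result (Theorem~\ref{thm:lf}) is an equivalence
\[
\big((m:\Mod(\Sigma))\to A\big)\;\simeq\;\Can(\Sigma;A)
\]
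which sends the denotation of a term to its normal form. There is no restriction on the order of the types or on their dependencies, and the interpretations need not be set-valued or bridge-discrete. The equivalence is constructed inside the theory, so it applies to hypothetical polymorphic functions as well as closed ones.

The proof rests on two observations. First, a single proof-relevant relation writes any polymorphic function as one of its hypotheses applied to some arguments. Because parametricity is internal, these arguments are again polymorphic functions, and the step can be repeated. Second, running the function on a suitable input over the natural numbers bounds the number of repetitions.

\paragraph{Applications}
The main theorem gives adequacy of the polymorphic encodings of higher-order abstract syntax, typed or untyped. It also gives decidable equality for all the polymorphic types it covers. For higher inductive types, where one cannot expect a set of normal forms, we prove a Yoneda theorem (Theorem~\ref{thm:yoneda}). One instance is
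\[
\Big((X_1,\dots,X_n:\UU_*)\to\big(\susp^p\textstyle\bigwedge_iX_i\to_*\susp^q\bigwedge_iX_i\big)\Big)\;\simeq\;\Omega^p\ms{S}^q .
\]
The case $p=q=0$ gives the classification conjectured in \cite{CH19} and proved in \cite[Theorem 3.29]{CH21}.

\paragraph{Outline}
Section~\ref{sec:imports} lists the facts we assume. Section~\ref{sec:heads} proves the decomposition lemma, which we apply to simple types in Section~\ref{sec:simple} and to dependent types in Section~\ref{sec:dependent}. Section~\ref{sec:hits} treats higher inductive types. Section~\ref{sec:examples} gives examples, followed by counterexamples that delimit the main theorem. We discuss earlier work and remaining questions in Section~\ref{sec:related}.

\section{Imports from parametric cubical type theory}\label{sec:imports}

We work in the theory of \cite{CH19}. It has a univalent universe $\UU$ closed under pair, function, path, $\Bridge$, and $\Gel$ types. We assume that $\UU$ also contains the usual finitary inductive types, and in Sections~\ref{sec:hits} and~\ref{sec:examples} that it is closed under pushouts \cite{CH19b}. We write $M=N$ for the path type and $M\doteq N$ for exact equality. Functions, pairs, and $\unit$ have exact $\eta$-rules. We use the basic results of \cite{HoTT} freely, and we suppress the equivalences that curry functions and reassociate tuples.

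\begin{definition}
Let $A$ be a type varying in a bridge dimension $\bx$, with endpoints $A_{\bz}$ and $A_{\bo}$. Its type of \emph{lines} is
\[
\forall\bx.A\eqdef(a_0:A_{\bz})\times(a_1:A_{\bo})\times\Bridge_{\bx.A}(a_0,a_1).
\]
For both lines and bridges we write abstraction as $\lambda\bx.M$ and application as $q\,\bm r$. The application $q\,\bx$ is permitted only when $\bx$ is fresh for $q$.
\end{definition}

\begin{recollection}[{\cite[\S6]{CH19}}]\label{rec:commute}
Rearranging binders gives equivalences
\[
\forall\bx.((a:A)\times B)\simeq(\bar a:\forall\bx.A)\times\forall\bx.B[\bar a\bx/a],
\qquad
\forall\bx.(M=N)\simeq(\lambda\bx.M=\lambda\bx.N).
\]
Thus $\forall\bx$ acts on homotopies as well as functions, and so it preserves equivalences and contractibility.
\end{recollection}

\begin{recollection}[Extent, {\cite[\S6]{CH19}}]\label{rec:extent}
Let $(a:A)\to B$ vary in $\bx$, and let $f_0,f_1$ be elements of its endpoints. Suppose $h$ assigns to each $\bar a:\forall\bx.A$ a bridge over $\bx.B[\bar a\bx/a]$ from $f_0(\bar a\bz)$ to $f_1(\bar a\bo)$. Then there is a bridge $\bar f$ from $f_0$ to $f_1$ with $\bar f\bx(\bar a\bx)\doteq h\,\bar a\,\bx$. The assignment $h\mapsto\bar f$ is an equivalence.
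\end{recollection}

\begin{recollection}[$\Gel$-types and relativity, {\cite[\S\S7, 9]{CH19}}]\label{rec:gel}
Let $A,B:\UU$ and a $\UU$-valued relation $a.b.R$ be given, with $\bx$ fresh. The type $\Gel_{\bx}(A,B,a.b.R):\UU$ has endpoints $A$ and $B$. The maps
\[
r\mapsto\lambda\bx.\gel_{\bx}(a,b,r)\qquad\text{and}\qquad q\mapsto\ungel(\bx.q\bx)
\]
are exact inverses between $R$ and the type of bridges from $a$ to $b$ over it. Moreover, the map $\Bridge_{\UU}(A,B)\to(A\times B\to\UU)$ which sends $L$ to $\Bridge_{\bx.L\bx}(-,-)$ is an equivalence.
\end{recollection}

For a family $R:A\to\UU$, we abbreviate $\Gel_{\bx}(A,\unit,a.\_.Ra)$ as $\Gel_{\bx}(A,R)$.

\begin{recollection}[{\cite[\S\S10, 11.3]{CH19}}]\label{rec:discrete}
A type $K$ is \emph{bridge-discrete} if the canonical maps $(k=k')\to\Bridge_K(k,k')$ are equivalences. Equivalently, $(k':K)\times\Bridge_K(k,k')$ is contractible for each $k$. The type $\bool$ is bridge-discrete.
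\end{recollection}

It follows that any line $q$ in a type with decidable equality has equal endpoints: apply to $q$ the boolean test for equality with $q\bz$.

\section{Heads}\label{sec:heads}

A normal term of atomic type is a variable, its \emph{head}, applied to arguments. We first give a criterion under which polymorphic functions decompose in the same way.

\begin{definition}\label{def:cone}
Let $M$ be a type and $I$ a type with decidable equality. Let $Y$ and $A_i$ ($i:I$) be families of types over $M$, with maps $h_i:(m:M)\to A_im\to Ym$. For $u:Ym$, set
\[
\Head_m(u)\eqdef(i:I)\times(a:A_im)\times(h_i\,m\,a=u).
\]
A \emph{cone} on these data consists of a point $m_*:M$ and, for each $m:M$,
\begin{enumerate}
\item a bridge $\bar m$ in $M$ starting at $m$, and a path $\bar m\bo=m_*$;
\item a function $\rho_m:(q:\forall\bx.Y(\bar m\bx))\to\Head_m(q\bz)$;
\item for each $i:I$ and $\bar a:\forall\bx.A_i(\bar m\bx)$, a path
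$\rho_m(\lambda\bx.h_i(\bar m\bx)(\bar a\bx))=(i,\bar a\bz,\refl)$.
\end{enumerate}
\end{definition}

\begin{lemma}[Head lemma]\label{lem:head}
If there is a cone, then the map $(i,a)\mapsto\lambda m.h_i\,m\,(am)$ is an equivalence
\[
(i:I)\times\big((m:M)\to A_im\big)\;\simeq\;\big((m:M)\to Ym\big).
\]
\end{lemma}
\begin{proof}
Put $H\eqdef(m:M)\to(i:I)\times A_im$. The map factors as $h_*\circ\kappa$, where $\kappa(i,a)\eqdef\lambda m.(i,am):H$ and $h_*$ applies $h$ pointwise.

For any $\phi:M\to I$, the line $\lambda\bx.\phi(\bar m\bx)$ has equal endpoints, so $\phi m=\phi m_*$ for all $m$. The inclusion of constant functions $I\to(M\to I)$ is therefore an equivalence, with inverse given by evaluation at $m_*$. Since
\[
H\simeq(\phi:M\to I)\times\big((m:M)\to A_{\phi m}m\big),
\]
it follows that $\kappa$ is an equivalence.

Given $t:(m:M)\to Ym$, we have $\rho_m(\lambda\bx.t(\bar m\bx)):\Head_m(tm)$ for each $m$. Its first two components define an element $s(t):H$, and its third gives $h_*(s(t))=t$. Condition 3, with $\bar a\eqdef\lambda\bx.a(\bar m\bx)$, gives $s(h_*(\kappa(i,a)))=\kappa(i,a)$. Hence $\kappa^{-1}\circ s$ is a two-sided inverse of $h_*\circ\kappa$.
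\end{proof}

Fix a finite enumerated type $O$ of \emph{base types}, and write $\UU^O$ for the type of $O$-tuples $X=(X_o)_o$ of types. The next statement resembles Lambek's lemma on initial algebras, but the operators in it are arbitrary. In particular, they need not be functorial.

\begin{lemma}\label{lem:lambek}
Let $A_1,\dots,A_n:\UU^O\to\UU$ and $o_1,\dots,o_n:O$ be given. Set
\[
M\eqdef(X:\UU^O)\times\textstyle\prod_{i\le n}(A_iX\to X_{o_i}),\qquad I_o\eqdef\{i\le n\mid o_i=o\}.
\]
For each $o$, the map $(i,a)\mapsto\lambda(X,g).g_i(a(X,g))$ is an equivalence
\[
(i:I_o)\times\big(((X,g):M)\to A_iX\big)\;\simeq\;\big(((X,g):M)\to X_o\big).
\]
\end{lemma}
\begin{proof}
We construct a cone. Let $m=(X,g)$, and for each $o$ let $\Head^o_m:X_o\to\UU$ be the family of Definition~\ref{def:cone} for the maps $g_i$ with $i:I_o$. Define a line in $\UU^O$ by
\[
(\bar X\bx)_o\eqdef\Gel_{\bx}(X_o,\Head^o_m).
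\]
By Recollection~\ref{rec:extent}, there is a bridge $\bar g_i$ from $g_i$ to $\lambda\_.\star$ such that, for every $\bar a:\forall\bx.A_i(\bar X\bx)$,
\[
\bar g_i\bx(\bar a\bx)\doteq\gel_{\bx}\big(g_i(\bar a\bz),\star,(i,\bar a\bz,\refl)\big).
\]
Put $\bar m\bx\eqdef(\bar X\bx,\bar g_1\bx,\dots,\bar g_n\bx)$. Its right endpoint consists of unit types and constant functions, and we take this as $m_*$. Put $\rho_m(q)\eqdef\ungel(\bx.q\bx)$. Condition 3 is the $\beta$-rule for $\Gel$. Now apply Lemma~\ref{lem:head}.
\end{proof}

The number $n$ may be a variable of the theory. In that case the tuple $\bar g$ is built by recursion on $n$, and the case distinction on $o_i$ is made before $\bx$ is introduced.

\section{Simple types}\label{sec:simple}

\subsection{Definition}

All syntax in this section is defined inside the theory.

\begin{definition}
A \emph{simple type} $\sigma$ has the form $\delta\Rightarrow o$, where $\delta$ is a list of simple types and $o:O$. We write $o$ for $()\Rightarrow o$. For $X:\UU^O$, define
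\[
\sem{\delta\Rightarrow o}X\eqdef\sem{\delta}X\to X_o,\qquad
\sem{(\sigma_1,\dots,\sigma_k)}X\eqdef\sem{\sigma_1}X\times\dots\times\sem{\sigma_k}X.
\]
For a list $\gamma$ of simple types, put $\Poly(\gamma;\sigma)\eqdef(X:\UU^O)\to\sem{\gamma}X\to\sem{\sigma}X$. We identify $\Poly(\gamma;\delta\Rightarrow o)$ with $\Poly(\gamma\delta;o)$.
\end{definition}

\begin{definition}
The \emph{normal forms} are defined inductively, with $\Nf(\gamma;\delta\Rightarrow o)\eqdef\Nf(\gamma\delta;o)$. An element of $\Nf(\gamma;o)$ is an expression $v_i(N_1,\dots,N_k)$, where the $i$th entry of $\gamma$ is $(\sigma_1,\dots,\sigma_k)\Rightarrow o$ and $N_j:\Nf(\gamma;\sigma_j)$. We define $\eval:\Nf(\gamma;\sigma)\to\Poly(\gamma;\sigma)$ by
\[
\eval(v_i(N_1,\dots,N_k))\,X\,g\eqdef g_i\big(\eval(N_1)Xg,\dots,\eval(N_k)Xg\big).
\]
\end{definition}

These are the $\beta$-normal, $\eta$-long terms, with the $\lambda$-binders left implicit. They form a set with decidable equality.

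\subsection{Completeness}

To show that head decomposition terminates, we need to measure a polymorphic function before we know that it comes from a term. We do so by running it on hypotheses that count their own uses.

\begin{definition}
Let $\mathbf N:\UU^O$ be the tuple whose entries are all $\nat$. Define $c_\sigma:\sem{\sigma}\mathbf N$ and $q_\sigma:\sem{\sigma}\mathbf N\to\nat$ by recursion on $\sigma=(\sigma_1,\dots,\sigma_k)\Rightarrow o$:
\[
c_\sigma(a_1,\dots,a_k)\eqdef1+\textstyle\sum_jq_{\sigma_j}(a_j),\qquad
q_\sigma(f)\eqdef f(c_{\sigma_1},\dots,c_{\sigma_k}).
\]
Write $c_\gamma$ for the tuple of the $c_{\gamma_i}$. The \emph{size} of $t:\Poly(\gamma;\sigma)$ is $\|t\|\eqdef q_\sigma(t\,\mathbf N\,c_\gamma)$.
\end{definition}

The identification of $\Poly(\gamma;\delta\Rightarrow o)$ with $\Poly(\gamma\delta;o)$ preserves size.

\begin{theorem}[Completeness for simple types]\label{thm:simple}
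For all $\gamma$ and $\sigma$, the map $\eval:\Nf(\gamma;\sigma)\to\Poly(\gamma;\sigma)$ is an equivalence.
\end{theorem}
\begin{proof}
We show that the fiber of $\eval$ over each $t$ is contractible. We use strong induction on $\|t\|$, for all $\gamma$ and $\sigma$ at once. We may assume $\sigma=o$. Write the $i$th entry of $\gamma$ as $(\sigma_{i1},\dots,\sigma_{ik_i})\Rightarrow o_i$. By the definition of $\eval$, the following square commutes.
\[
\begin{array}{ccc}
(i:I_o)\times\prod_j\Nf(\gamma;\sigma_{ij})&\longrightarrow&\Nf(\gamma;o)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
(i:I_o)\times\prod_j\Poly(\gamma;\sigma_{ij})&\longrightarrow&\Poly(\gamma;o)
\end{array}
\]
The top map is an equivalence by the definition of $\Nf$. The bottom map is an equivalence by Lemma~\ref{lem:lambek}.

Let $(i,a_1,\dots,a_{k_i})$ be the preimage of $t$ under the bottom map. The fiber of $\eval$ over $t$ is then equivalent to the product of its fibers over the $a_j$. Moreover,
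\[
\|t\|=c_{\gamma_i}(a_1\mathbf Nc_\gamma,\dots,a_{k_i}\mathbf Nc_\gamma)=1+\textstyle\sum_j\|a_j\|.
\]
So each of those fibers is contractible by the induction hypothesis.
\end{proof}

\begin{remark}
The arguments $a_j$ are obtained by applying $t$ to $\Gel$-types. Decomposing them in turn applies $t$ to nested $\Gel$-types. The proof thus uses iterated parametricity of unbounded dimension, although only one bridge variable is ever named.
\end{remark}

Transporting composition of polymorphic functions along $\eval$ gives a substitution operation $N[\vec N']$ on normal forms. Since $\eval$ is injective and function types satisfy $\beta\eta$, this is ordinary substitution followed by normalization.

\section{Dependent types}\label{sec:dependent}

We first work over one generic family of types, whose indices we call \emph{sorts}. Declaring a type family then amounts to declaring a sort-valued function, so all declarations can be treated alike. We return to LF signatures in Section~\ref{sec:signatures}. Throughout, $O\eqdef\{\ms s,\ms e\}$, for sorts and elements.

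\subsection{Definition}

We describe dependent types semantically, by recursion on an underlying simple type, their \emph{shape}. This avoids having to interpret dependent syntax in untruncated types inside the theory.

\begin{definition}
A \emph{frame} is a pair $b=(S,E)$ with $S:\UU$ and $E:S\to\UU$. Over a frame we define small types of \emph{atoms} $\At_o(b)$, \emph{telescopes} $\Tel_\delta(b)$, and \emph{types} $\Ty_\sigma(b)$. Each has a decoding $\El$ into $\UU$.
\begin{align*}
\At_{\ms s}&\eqdef\unit&\El(\sort)&\eqdef S\\
\At_{\ms e}&\eqdef S&\El(P)&\eqdef EP\\
\Tel_{()}&\eqdef\unit&\El()&\eqdef\unit\\
\Tel_{\delta,\sigma}&\eqdef(\Delta:\Tel_\delta)\times(\El\Delta\to\Ty_\sigma)&\El(\Delta,A)&\eqdef(d:\El\Delta)\times\El(Ad)\\
\Ty_{\delta\Rightarrow o}&\eqdef(\Delta:\Tel_\delta)\times(\El\Delta\to\At_o)&\El(\Pi(\Delta,P))&\eqdef(d:\El\Delta)\to\El(Pd)
\end{align*}
Here $\sort$ names the element of $\At_{\ms s}$, and $\Pi(\Delta,P)$ denotes a pair in $\Ty_{\delta\Rightarrow o}$.
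\end{definition}

\begin{definition}
A \emph{context} of shape $\gamma$ is a function $\Gamma$ assigning to each frame $b$ an element of $\Tel_\gamma(b)$. Its \emph{environments} $m:\Env(\Gamma)$ are the pairs $(b,g)$ with $g:\El(\Gamma b)$. A \emph{type over $\Gamma$} of shape $\sigma$ is a function $A:((b,g):\Env(\Gamma))\to\Ty_\sigma(b)$. Its \emph{terms} are
\[
\Tm(\Gamma;A)\eqdef(m:\Env(\Gamma))\to\El(Am).
\]
Atoms and telescopes over $\Gamma$, and their terms, are defined in the same way. Finally, $\Tot_o(\Gamma)$ is the type of pairs $(P,t)$, where $P$ is an atom of shape $o$ over $\Gamma$ and $t:\Tm(\Gamma;P)$.
\end{definition}

We write $\Gamma.\Delta$ for concatenation and use square brackets for substitution, which is composition of functions. Unfolding the definitions gives three facts.
\begin{itemize}
\item Currying identifies $\Tm(\Gamma;\Pi(\Delta,P))$ with $\Tm(\Gamma.\Delta;P)$.
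\item A term of a telescope $(A_1,\dots,A_k)$ is a tuple $\vec a$ with $a_j:\Tm(\Gamma;A_j[a_{<j}])$.
\item The atoms of shape $\ms e$ over $\Gamma$ are the elements of $\Tm(\Gamma;\sort)\simeq\Tot_{\ms s}(\Gamma)$.
\end{itemize}
We regard the $i$th entry of $\Gamma$ as a type $\Pi(\Delta_i,Q_i)$ over all of $\Gamma$, with $Q_i$ of shape $o_i$. The $i$th projection is a term $g_i$ of this type. As before, $I_o\eqdef\{i\mid o_i=o\}$.

\begin{lemma}\label{lem:dephead}
The map $(i,\vec a)\mapsto(Q_i[\vec a],g_i\vec a)$ is an equivalence $(i:I_o)\times\Tm(\Gamma;\Delta_i)\simeq\Tot_o(\Gamma)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:head} with $M\eqdef\Env(\Gamma)$ and, for $m=(b,g)$,
\[
Ym\eqdef(P:\At_o(b))\times\El(P),\qquad A_im\eqdef\El(\Delta_im),\qquad h_i\,m\,d\eqdef(Q_i\,m\,d,\;g_id).
\]
Fix $m$, with $b=(S,E)$. Write $\Head^o_m$ for the resulting family, for each of the two values of $o$.

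We first construct a line of frames $\bar b\bx\eqdef(\bar S\bx,\bar E\bx)$. Put $\bar S\bx\eqdef\Gel_{\bx}(S,\Head^{\ms s}_m(\sort,-))$. Recollection~\ref{rec:extent} gives a bridge $\bar E$ from $E$ to $\lambda\_.\unit$ such that
\[
\bar E\bx(\bar P\bx)\doteq\Gel_{\bx}\big(E(\bar P\bz),\Head^{\ms e}_m(\bar P\bz,-)\big)
\]
for every $\bar P:\forall\bx.\bar S\bx$. Thus, for either $o$ and every $\bar P:\forall\bx.\At_o(\bar b\bx)$,
\begin{equation}\label{eq:atom}
\El(\bar P\bx)\doteq\Gel_{\bx}\big(\El(\bar P\bz),\Head^o_m(\bar P\bz,-)\big).
\end{equation}

Next we extend $g$ to a line over $\bar b$, by recursion on the length of $\Gamma$. Suppose $\bar g_{<i}$ has been constructed. Evaluating the $i$th entry of $\Gamma$ at $(\bar b\bx,\bar g_{<i}\bx)$ gives a line of types $\Pi(\bar\Delta\bx,\bar Q\bx)$ starting at $\Pi(\Delta_im,Q_im)$. For each $\bar d:\forall\bx.\El(\bar\Delta\bx)$, equation \eqref{eq:atom} applies to the line of atoms $\lambda\bx.\bar Q\bx(\bar d\bx)$. So Recollection~\ref{rec:extent} gives a bridge $\bar g_i$ from $g_i$ to $\lambda\_.\star$ with
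\[
\bar g_i\bx(\bar d\bx)\doteq\gel_{\bx}\big(g_i(\bar d\bz),\star,(i,\bar d\bz,\refl)\big).
\]

This defines $\bar m$. Its right endpoint lies over the frame $(\unit,\lambda\_.\unit)$. Every decoding over that frame is contractible, so we may take $m_*$ to be the unique environment over it. By \eqref{eq:atom} we may put $\rho_m(q)\eqdef\ungel(\bx.\ms{snd}(q\bx))$. Condition 3 is again the $\beta$-rule for $\Gel$.
\end{proof}

\subsection{Erasure}

Each $X:\UU^O$ determines a \emph{constant frame} $b_X\eqdef(X_{\ms s},\lambda\_.X_{\ms e})$. Over it, every atom of shape $o$ decodes to $X_o$. Recursion on shapes extends this to equivalences $\El(A)\simeq\sem{\sigma}X$ for $A:\Ty_\sigma(b_X)$ and $\El(\Delta)\simeq\sem{\delta}X$ for $\Delta:\Tel_\delta(b_X)$. By construction, they commute with pairing and application.

\begin{definition}
Let $\Gamma$ and $A$ have shapes $\gamma$ and $\sigma$. Restricting $t:\Tm(\Gamma;A)$ to constant frames gives an element of $\Poly(\gamma;\sigma)$. The \emph{erasure} $|t|:\Nf(\gamma;\sigma)$ is its normal form under Theorem~\ref{thm:simple}. For $u=(P,t):\Tot_o(\Gamma)$, put $|u|\eqdef|t|$.

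A \emph{raw type} over $\gamma$ of shape $(\sigma_1,\dots,\sigma_k)\Rightarrow o$ is an expression $\Pi(B_1,\dots,B_k).Q$. Here $B_j$ is a raw type of shape $\sigma_j$ over $\gamma\sigma_1\cdots\sigma_{j-1}$. If $o=\ms s$ then $Q$ is the symbol $\sort$, and if $o=\ms e$ then $Q:\Nf(\gamma\sigma_1\cdots\sigma_k;\ms s)$. A \emph{raw context} is a list of raw types, each over the shapes of its predecessors.

Atoms of shape $\ms e$ are terms and so have erasures. By recursion on shapes, every type $A$ over $\Gamma$ therefore erases to a raw type $|A|$, and $\Gamma$ erases to a raw context $|\Gamma|$.
\end{definition}

Restriction to constant frames commutes with projection, application, currying, and composition. Hence erasure commutes with weakening and currying, and we have
\begin{equation}\label{eq:erase}
|g_i\vec a|=v_i(|a_1|,\dots,|a_k|),\qquad|t[\vec a]|=|t|\big[|\vec a|\big],\qquad|A[\vec a]|=|A|\big[|\vec a|\big].
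\end{equation}
The third equation follows from the second by recursion on the shape of $A$.

To prove that erasure loses no information, we refine the size so that it also counts the sorts of subterms.

\begin{definition}
Work over the frame $b_{\mathbf N}$. Put $w(\sort)\eqdef0$, and put $w(P)\eqdef P$ for $P:\At_{\ms e}(b_{\mathbf N})\doteq\nat$. By recursion on shapes, define $c_A:\El(A)$ and $q_A:\El(A)\to\nat$ for types, and likewise for telescopes:
\begin{align*}
c_{()}&\eqdef\star&q_{()}(\star)&\eqdef0\\
c_{(\Delta,A)}&\eqdef(c_\Delta,c_{Ac_\Delta})&q_{(\Delta,A)}(d,a)&\eqdef q_\Delta(d)+q_{Ad}(a)\\
c_{\Pi(\Delta,P)}(d)&\eqdef1+q_\Delta(d)&q_{\Pi(\Delta,P)}(f)&\eqdef f(c_\Delta)+w(Pc_\Delta).
\end{align*}
For a term $t$ of an atom over $\Gamma$, put $\|t\|\eqdef t(b_{\mathbf N},c_{\Gamma b_{\mathbf N}})$. This also defines $\|P\|$ for atoms $P$ of shape $\ms e$, and we put $\|\sort\|\eqdef0$.
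\end{definition}

\begin{lemma}\label{lem:embedding}
Erasure $\Tot_o(\Gamma)\to\Nf(\gamma;o)$ is an embedding.
\end{lemma}
\begin{proof}
It suffices to show that $F(u)\eqdef(u':\Tot_o(\Gamma))\times(|u'|=|u|)$ is contractible for every $u=(P,t)$. We use strong induction on $\|t\|$, for all $\gamma$, $\Gamma$, and $o$ at once.

By Lemma~\ref{lem:dephead}, we may assume $u=(Q_i[\vec a],g_i\vec a)$. Write $\Delta_i=(A_1,\dots,A_k)$ and $A_j[a_{<j}]=\Pi(\Xi_j,P_j)$, so that $a_j:\Tm(\Gamma.\Xi_j;P_j)$. Unfolding the size gives
\begin{equation}\label{eq:size}
\|g_i\vec a\|=1+\textstyle\sum_j\big(\|a_j\|+\|P_j\|\big).
\end{equation}

By Lemma~\ref{lem:dephead} and \eqref{eq:erase}, the type $F(u)$ is equivalent to the type of tuples $\vec a':\Tm(\Gamma;\Delta_i)$ with $|a'_j|=|a_j|$ for all $j$. We contract the components of such a tuple from left to right. Once $a'_{<j}$ has been contracted to $a_{<j}$, the next component ranges over
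\[
F_j\eqdef(a':\Tm(\Gamma.\Xi_j;P_j))\times(|a'|=|a_j|).
\]
So it suffices to show that each $F_j$ is contractible.

The type $F_j$ is the fiber over $P_j$ of the projection from $F(P_j,a_j)$ to the atoms over $\Gamma.\Xi_j$. By \eqref{eq:size} and the induction hypothesis, $F(P_j,a_j)$ is contractible. Therefore $F_j\simeq(P_j=P_j)$.

If $P_j$ has shape $\ms s$, it lies in a contractible type and we are done. Otherwise $P_j$ is an element of $\Tot_{\ms s}(\Gamma.\Xi_j)$, and $F(P_j)$ is contractible, again by \eqref{eq:size} and the induction hypothesis. Since normal forms form a set, $F(P_j)$ is a subtype of $\Tot_{\ms s}(\Gamma.\Xi_j)$. It contains $P_j$, so $P_j=P_j$ is contractible.
\end{proof}

\subsection{Completeness}

It remains to determine the image of erasure.

\begin{definition}\label{def:check}
Let $\Theta$ be a raw context, $B$ a raw type over it, and $N$ a normal form of the same shape as $B$. We define the decidable proposition $\Theta\vdash N:B$ by recursion on $N$.
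\begin{enumerate}
\item $\Theta\vdash N:\Pi(\vec B).P$ means $\Theta,\vec B\vdash N:P$.
\item Let $P$ be atomic, and let the $i$th entry of $\Theta$, weakened to $\Theta$, be $\Pi(B_1,\dots,B_k).Q$. Then $\Theta\vdash v_i(N_1,\dots,N_k):P$ means that $\Theta\vdash N_j:B_j[N_{<j}]$ for all $j$ and that $Q[\vec N]=P$.
\end{enumerate}
\end{definition}

These are the typing rules for canonical LF terms \cite{HL07}, written in spine form.

\begin{theorem}\label{thm:frames}
For every context $\Gamma$ and type $A$ over it, of shapes $\gamma$ and $\sigma$, erasure gives an equivalence
\[
\Tm(\Gamma;A)\;\simeq\;(N:\Nf(\gamma;\sigma))\times\big(|\Gamma|\vdash N:|A|\big).
\]
\end{theorem}
\begin{proof}
By currying, we may assume that $A$ is an atom $P$. By Lemma~\ref{lem:embedding} for $o=\ms s$, the atoms of a given shape over $\Gamma$ form a set, and erasure is injective on them. The inclusion $\Tm(\Gamma;P)\to\Tot_o(\Gamma)$ is therefore an embedding. By the same lemma, so is erasure on $\Tm(\Gamma;P)$.

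It thus suffices to show that $N$ is the erasure of a term of $A$ if and only if $|\Gamma|\vdash N:|A|$. We use induction on $N$, for all $\Gamma$ and $A$ of the appropriate shapes. Again let $A=P$ be an atom, and write $N=v_i(N_1,\dots,N_k)$ and $\Delta_i=(A_1,\dots,A_k)$.

Suppose $|t|=N$. By Lemma~\ref{lem:dephead} and \eqref{eq:erase}, we have $(P,t)=(Q_i[\vec a],g_i\vec a)$ for some $\vec a$ with $|a_j|=N_j$. The induction hypothesis gives $|\Gamma|\vdash N_j:|A_j[a_{<j}]|$. By \eqref{eq:erase}, this raw type is $|A_j|[N_{<j}]$, and $|P|=|Q_i|[\vec N]$. Hence $|\Gamma|\vdash N:|P|$.

Conversely, suppose $|\Gamma|\vdash N:|P|$. We construct $a_j:\Tm(\Gamma;A_j[a_{<j}])$ with $|a_j|=N_j$ for successive $j$. Given $a_{<j}$, we have $|A_j[a_{<j}]|=|A_j|[N_{<j}]$, so the induction hypothesis supplies $a_j$. Now $g_i\vec a$ is a term of $Q_i[\vec a]$ with erasure $N$, and
\[
|Q_i[\vec a]|=|Q_i|[\vec N]=|P|.
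\]
Erasure is injective on atoms, so $Q_i[\vec a]=P$. Transporting $g_i\vec a$ along this path gives a term of $P$. Its erasure is still $N$, because erasure is a function on $\Tot_o(\Gamma)$.
\end{proof}

\subsection{Signatures}\label{sec:signatures}

An \emph{LF signature} $\Sigma$ is a well-formed finite list of family declarations $F:\Pi\Delta.\ms{type}$ and constant declarations $f:B$. Types are built from applied families $F\vec M$ by dependent function types. Terms are built from variables and constants by abstraction and application. We take all terms occurring in declarations to be in canonical form.

Reading $\ms{type}$ as $\UU$ turns $\Sigma$ into a telescope of our theory, and we write $\Mod(\Sigma)$ for its iterated pair type. An LF type $A$ over $\Sigma$ becomes a type depending on $m:\Mod(\Sigma)$.

Reading $\ms{type}$ as $\sort$ instead turns $\Sigma$ and $A$ into a raw context $\Sigma^\circ$ and a raw type $A^\circ$. The canonical LF terms of type $A$ are represented in the theory by
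\[
\Can(\Sigma;A)\eqdef(N:\Nf(\gamma;\sigma))\times(\Sigma^\circ\vdash N:A^\circ),
\]
where $\gamma$ and $\sigma$ are the shapes of $\Sigma^\circ$ and $A^\circ$. In these shapes, $\ms s$ occurs only as the result type of a family symbol. By induction on $N$, no family symbol occurs in any $N:\Nf(\gamma;\sigma)$, and $\eval(N)Xg$ depends only on $X_{\ms e}$ and on the values that $g$ gives to the constants.

\begin{theorem}[Full completeness]\label{thm:lf}
For every LF signature $\Sigma$ and type $A$ over it, there is an equivalence
\[
\big((m:\Mod(\Sigma))\to A\big)\;\simeq\;\Can(\Sigma;A)
\]
which sends the denotation of each LF term to its canonical form.
\end{theorem}
\begin{proof}
Write $T$ for the left-hand type. Over a frame $(S,E)$, interpret $\ms{type}$ as $S$ and an applied family $F\vec M$ as $E(F\vec M)$. This gives a context $\Gamma$ and a type $A'$ over it. Over a constant frame, an LF term denotes the same function as its underlying simply typed term. So its denotation erases to its canonical form, and in particular $|\Gamma|=\Sigma^\circ$ and $|A'|=A^\circ$. Theorem~\ref{thm:frames} gives $\Tm(\Gamma;A')\simeq\Can(\Sigma;A)$.

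Define $\pi:\Env(\Gamma)\to\Mod(\Sigma)$ by composing each sort-valued family with $E$ and keeping the constants. Precomposition gives a map $\pi^*:T\to\Tm(\Gamma;A')$ which preserves denotations. We show that it is an equivalence.

Define $\iota:\Mod(\Sigma)\to\Env(\Gamma)$ as follows. Given a model with families $F_j:D_j\to\UU$ for $j\le r$, put
\[
S\eqdef D_1+\dots+D_r,\qquad E(\ms{in}_jd)\eqdef F_jd.
\]
Interpret the $j$th family symbol as $\ms{in}_j$, and keep the constants. Then $\pi\circ\iota\doteq\id$, so $\iota^*\circ\pi^*=\id$.

For the other composite, let $t:\Tm(\Gamma;A')$ have erasure $N$. Erasure is injective, so it suffices to show that $t\circ\iota\circ\pi$ agrees with $t$ at each environment of the form $(b_X,g)$. We have $\iota(\pi(b_X,g))\doteq((S',E'),g')$, where $E'(\ms{in}_jd)\doteq X_{\ms e}$ and $g'$ agrees with $g$ on the constants.

Case analysis gives a path from $E'$ to $\lambda\_.X_{\ms e}$ which is constant at each $\ms{in}_jd$. The types of the entries of $g'$, and the type $A'$, are unchanged along this path. Therefore
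\[
t((S',E'),g')=t((S',\lambda\_.X_{\ms e}),g')=\eval(N)\,(S',X_{\ms e})\,g'=\eval(N)\,X\,g=t(b_X,g).
\]
The third step uses the observation preceding the theorem.
\end{proof}

\section{Bridges in higher inductive types}\label{sec:hits}

We now allow path types and pushouts. A polymorphic type may then have nontrivial higher homotopy, so we aim to calculate it as a homotopy type.

\subsection{Pushouts}

\begin{lemma}\label{lem:transpose}
Let $Z:\UU$, put $T\eqdef\Gel_{\bx}(\unit,\lambda\_.Z)$, and let $L$ vary in $\bx$. The map
\[
\theta_L:\big(\forall\bx.(L\to T)\big)\to\big((\forall\bx.L)\to Z\big),\qquad\theta_L(k)(q)\eqdef\ungel(\bx.k\bx(q\bx)),
\]
is an equivalence.
\end{lemma}
\begin{proof}
The endpoints of $k$ are functions into $\unit$, so they range over contractible types. For fixed endpoints, $\theta_L$ is the composite of the equivalences of Recollections~\ref{rec:extent} and~\ref{rec:gel}.
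\end{proof}

\begin{theorem}\label{thm:pushout}
Let $A\xleftarrow{u}C\xrightarrow{v}B$ be a span in $\UU$ varying in $\bx$, with pushout $P$. The canonical map
\[
(\forall\bx.A)\sqcup_{\forall\bx.C}(\forall\bx.B)\to\forall\bx.P
\]
is an equivalence.
\end{theorem}
\begin{proof}
Write $\ms{Co}(Z)\eqdef(f:A\to Z)\times(g:B\to Z)\times(f\circ u=g\circ v)$ for the type of cocones. Write $\ms{Co}^\forall(Z)$ for the type of cocones on the span of line types. Both sides of the canonical map lie in $\UU$, so it suffices to show that restriction
\[
\ms{res}:((\forall\bx.P)\to Z)\to\ms{Co}^\forall(Z)
\]
is an equivalence for each $Z:\UU$. With $T$ as in Lemma~\ref{lem:transpose}, we have
\[
\forall\bx.(P\to T)\;\simeq\;\forall\bx.\ms{Co}(T)\;\simeq\;\ms{Co}^\forall(Z).
\]
The first equivalence is $\forall\bx$ applied to the universal property of $P$. The second is Recollection~\ref{rec:commute}, followed by $\theta_A$, $\theta_B$, and the action of $\theta_C$ on paths.

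The composite sends $k$ to the cocone whose three components are
\[
\ungel(\bx.k\bx(\ms{inl}(\bar a\bx))),\qquad
\ungel(\bx.k\bx(\ms{inr}(\bar b\bx))),\qquad
\ungel(\bx.k\bx(\ms{push}^y(\bar c\bx))),
\]
where $y$ is the path dimension. This is $\ms{res}(\theta_P(k))$. Since $\theta_P$ is an equivalence, so is $\ms{res}$.
\end{proof}

\subsection{Functional lines}

\begin{definition}
For $L$ varying in $\bx$, write $\src:(\forall\bx.L)\to L_{\bz}$ and $\tgt:(\forall\bx.L)\to L_{\bo}$ for the endpoint maps. We call $L$ \emph{functional} if $\src$ is an equivalence.
\end{definition}

\begin{lemma}\label{lem:constant}
Let $K$ be a type that does not vary in $\bx$.
\begin{enumerate}
\item $K$ is functional if and only if it is bridge-discrete. In that case $\tgt$ is also an equivalence.
\item If $K$ is bridge-discrete, then $\bar f\mapsto\lambda k.\lambda\bx.\bar f\bx k$ is an equivalence
\[
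\Bridge_{\bx.(k:K)\to B}(f_0,f_1)\simeq\big((k:K)\to\Bridge_{\bx.B}(f_0k,f_1k)\big).
\]
Consequently, $\forall\bx.((k:K)\to B)\simeq((k:K)\to\forall\bx.B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibers of $\src$ are the types $(k':K)\times\Bridge_K(k,k')$ of Recollection~\ref{rec:discrete}. The inclusion of constant lines $K\to\forall\bx.K$ is a section of both $\src$ and $\tgt$. So if $\src$ is an equivalence, then so are this inclusion and $\tgt$. For the second claim, apply Recollection~\ref{rec:extent} and then restrict along the inclusion.
\end{proof}

\begin{definition}
The \emph{first-order types} in variables $X_1,\dots,X_n:\UU$ are given by
\[
G::=X_i\;\mid\;K\;\mid\;(a:G)\times G\;\mid\;M=_GN\;\mid\;(k:K)\to G\;\mid\;G\sqcup_GG,
\]
where $K$ ranges over closed bridge-discrete types in $\UU$. The endpoints $M,N$ and the legs of a pushout are arbitrary well-typed terms. They may mention any variable in scope.
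\end{definition}

\begin{lemma}\label{lem:functional}
Substitute lines for the free variables of a first-order type $G$. If the lines substituted for the $X_i$ are functional, then so is the result.
\end{lemma}
\begin{proof}
We use induction on $G$. The case $X_i$ is the hypothesis, and the case $K$ is Lemma~\ref{lem:constant}(1).

For a pair type, Recollection~\ref{rec:commute} presents $\src$ as a map of pair types. It is an equivalence on the base and on each fiber by the induction hypothesis. For a path type, the same recollection presents $\src$ as the action of an equivalence on paths. For a function type, Lemma~\ref{lem:constant}(2) presents it as a product of equivalences. For a pushout, Theorem~\ref{thm:pushout} presents it as the map induced by an equivalence of spans.
\end{proof}

In particular, closed first-order types are bridge-discrete. The types $\void$ and $\unit$ are bridge-discrete by Recollections~\ref{rec:commute} and~\ref{rec:discrete}, so this includes the spheres.

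\begin{theorem}[Yoneda]\label{thm:yoneda}
Let $K_1,\dots,K_n:\UU$ be bridge-discrete. Let $G$ be a first-order type with free variables $X_i:\UU$ and $e_i:K_i\to X_i$. Evaluation at $X_i\eqdef K_i$ and $e_i\eqdef\id$ is an equivalence
\[
\Big((X_1,\dots,X_n:\UU)\to\big(e:\textstyle\prod_i(K_i\to X_i)\big)\to G(X,e)\Big)\;\simeq\;G(K,\id).
\]
\end{theorem}
\begin{proof}
Let $M$ be the type of pairs $(X,e)$, and put $m_0\eqdef(K,\id)$. We first construct, for each $m:M$, a bridge $\bar m$ from $m_0$ to $m$ whose type components are functional. We also show that $\bar m_0$ is equal, in $\forall\bx.M$, to the constant line. The construction is componentwise, so we describe it for $n=1$.

For $L:\Bridge_{\UU}(K,X)$, put
\[
\ms{Lift}(L)\eqdef(e:K\to X)\times\Bridge_{\bx.K\to L\bx}(\id,e).
\]
This is a fiber of $\src$ for the type $K\to L\bx$. By Lemma~\ref{lem:constant}(2), it is contractible when $L$ is functional.

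Given $m=(X,e)$, let $L_m\eqdef\lambda\bx.\Gel_{\bx}(K,X,k.a.(ek=a))$. The fiber of $\src$ over $k$ is the singleton $(a:X)\times(ek=a)$, so $L_m$ is functional. By Lemma~\ref{lem:constant}(2), the bridges $\lambda\bx.\gel_{\bx}(k,ek,\refl)$ determine an element $(e,\bar e):\ms{Lift}(L_m)$. Put $\bar m\bx\eqdef(L_m\bx,\bar e\bx)$.

The relation of $L_{m_0}$ is path equality on $K$, which is equivalent to $\Bridge_K$. By univalence and relativity, $L_{m_0}$ is equal to the constant bridge. Since $\ms{Lift}$ of the constant bridge is contractible, $\bar m_0$ is equal to the constant line.

By Lemma~\ref{lem:functional}, each $G(\bar m\bx)$ is functional. We therefore have maps
\[
\tau_m\eqdef\tgt\circ\src^{-1}:G(m_0)\to G(m).
\]
For $t:(m:M)\to G(m)$, the line $\lambda\bx.t(\bar m\bx)$ shows that $tm=\tau_m(tm_0)$. Thus $\tau$ is a left inverse of evaluation at $m_0$. The composite in the other order is $\tau_{m_0}$. This is an equivalence by Lemma~\ref{lem:constant}(1), because $\bar m_0$ is equal to a constant line. So evaluation also has a right inverse.
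\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Higher-order abstract syntax}

\begin{corollary}
The type \eqref{eq:hoas} is equivalent to the set of closed untyped $\lambda$-terms in de Bruijn notation.
\end{corollary}
\begin{proof}
Consider the context consisting of $\ms{app}:(o,o)\Rightarrow o$, $\ms{lam}:((o)\Rightarrow o)\Rightarrow o$, and $n$ variables of type $o$. A normal form of type $o$ is one of the $n$ variables, or $\ms{app}(N,N')$, or $\ms{lam}(N)$ where $N$ has $n+1$ variables. This is the inductive definition of de Bruijn terms with $n$ free variables. Apply Theorem~\ref{thm:simple} with $n=0$.
\end{proof}

In the same way, Theorem~\ref{thm:lf} turns any adequate LF encoding of a language or deductive system into an adequate polymorphic encoding. It also shows that a property proved by induction on normal forms holds of all polymorphic functions of the corresponding type. In particular, polymorphic functions of simple type preserve Kripke logical relations of every arity. At these types, Kripke parametricity is therefore a consequence of binary internal parametricity.

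\subsection{Suspensions and smash products}

Let $G(X)$ be first-order. By the universal property of the suspension, a function $(X:\UU)\to\susp(X)\to G(X)$ consists of two elements of $(X:\UU)\to G(X)$ and a path between their images in $(X:\UU)\to X\to G(X)$. Theorem~\ref{thm:yoneda} identifies these two types with $G(\void)$ and $G(\unit)$. Writing $j:G(\void)\to G(\unit)$ for the induced map, we obtain
\[
\big((X:\UU)\to\susp(X)\to G(X)\big)\;\simeq\;(a,b:G(\void))\times(ja=jb).
\]
For $G=\susp$, this is the type $\bool\times\bool$ found in \cite[\S11.5]{CH19}.

\begin{theorem}\label{thm:smash}
Let $G(X_1,\dots,X_n)$ be a pointed first-order type in pointed types $X_i$. Suppose it is contractible whenever some $X_i$ is $\unit$. Then
\[
\Big((X_1,\dots,X_n:\UU_*)\to\big(\textstyle\bigwedge_iX_i\to_*G(X_1,\dots,X_n)\big)\Big)\;\simeq\;G(\bool,\dots,\bool).
\]
\end{theorem}
\begin{proof}
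Put $G_n\eqdef G$ and $G_k\eqdef(X_{k+1}\to_*G_{k+1})$. For $J\subseteq\{1,\dots,k\}$, put
\[
P(k,J)\eqdef(X_1,\dots,X_n:\UU_*)\to\big(\textstyle\prod_{j\in J}X_j\big)\to G_k.
\]
There is a pointed equivalence $(A\wedge B\to_*C)\simeq(A\to_*(B\to_*C))$ \cite[\S4.3]{vD18}, so the left-hand type is equivalent to $P(0,\varnothing)$.

We claim that $P(k,J)$ is equivalent to $G(\bool,\dots,\bool)$ if $J=\{1,\dots,k\}$, and is contractible otherwise. For $k=n$, apply Theorem~\ref{thm:yoneda} with $K_j\eqdef\bool$ for $j\in J$ and $K_j\eqdef\unit$ for $j\notin J$. For $k<n$, the definition of a pointed function presents $P(k,J)$ as a fiber of the map
\[
P(k+1,J\cup\{k+1\})\to P(k+1,J)
\]
which evaluates at the basepoint of $X_{k+1}$. By downward induction on $k$, the codomain is contractible. Hence $P(k,J)\simeq P(k+1,J\cup\{k+1\})$, and the claim follows.
\end{proof}

Smash products and suspensions are iterated pushouts, and loop spaces are path types. So we may take $G\eqdef\Omega^p\susp^q\bigwedge_iX_i$ with $n\ge1$. Since $\susp$ is left adjoint to $\Omega$ and $\bool$ is the unit for $\wedge$, this gives the formula in the introduction.

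\subsection{Limits of completeness}

Call a type \emph{countable} if it is equivalent to a decidable subtype of $\nat$. By Theorem~\ref{thm:lf}, every polymorphic LF type is countable. We now consider, in turn, type operators, nested type quantifiers, path hypotheses, and sums.

\begin{proposition}\label{prop:limits}\leavevmode
\begin{enumerate}
\item Put $B\eqdef X\to X\to X$. The type $(F:\UU\to\UU)\to(X:\UU)\to FB\to FB$ has an element different from the identity, which is its only normal $\lambda$-term.
\item The type $\big((X:\UU)\to X\to(X\to X)\to X\big)\to\big((X:\UU)\to X\to X\to X\big)$ is not countable.
\item The type $(X:\UU)\to(a:X)\to(a=a)\to X$ is not a set.
\item Countability of $(X:\UU)\to X\to(X\to X)\to(X\to\bool)\to\bool$ fails in the bicubical set model of \cite{CH21}, taken over classical sets with $\bool$ and $\nat$ interpreted as constant presheaves.
\end{enumerate}
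\end{proposition}
\begin{proof}
For (1), exchanging the two arguments is an equivalence $B\simeq B$. By univalence it gives a path, along which we may transport in $F$. At $F\eqdef\id$ and $X\eqdef\bool$, the resulting function sends the first projection to the second.

For (2), Theorem~\ref{thm:simple} identifies the type with $\nat\to\bool$. Let $D$ be a decidable subtype of $\nat$ and let $e:D\to(\nat\to\bool)$. The function which sends $n\in D$ to $\ms{not}(e\,n\,n)$, and every other $n$ to $\ms{true}$, is not in the image of $e$.

For (3), the type is equivalent to $(X:\UU)\to(\ms S^1\to X)\to X$. By Theorem~\ref{thm:yoneda}, this is equivalent to $\ms S^1$.

For (4), the type has $(\nat\to\bool)\to\bool$ as a retract. The section sends $\Phi$ to $\lambda X.\lambda z.\lambda s.\lambda p.\Phi(\lambda n.p(s^nz))$, and the retraction instantiates at $\nat$ with zero and successor. In the model, a function type between constant presheaves is the constant presheaf on the set of all functions, and paths in a constant presheaf are equalities. Countability would therefore give an injection of sets $2^{2^{\mathbb N}}\to\mathbb N$.
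\end{proof}

Each system of Barendregt's $\lambda$-cube \cite{Bar91} other than $\lambda{\to}$ and $\lambda P$ can express example (1), with $F$ and $X$ in the context, or example (2). Among the systems of the cube, completeness thus holds for exactly the two covered by Theorems~\ref{thm:simple} and~\ref{thm:lf}.

\section{Related and future work}\label{sec:related}

\paragraph{Definability}
Plotkin \cite{Plo80} studied $\lambda$-definability in the full type hierarchy over an infinite set. He characterized it by ordinary logical relations up to rank two, and by Kripke relations at all ranks. Jung and Tiuryn \cite{JT93} gave a characterization using Kripke relations of varying arity. In our setting, proof relevance and iteration take the place of Kripke structure. Pistone \cite{Pis19} proves completeness at positive System F types for realizability semantics, where the elements under consideration are $\lambda$-terms from the outset.

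Abramsky and Lenisa \cite{AL00a,AL00b} axiomatize fully complete models for ML types and construct one from linear realizability. The plan of our Section~\ref{sec:simple}, a head decomposition followed by a finiteness argument, is familiar from their work and from game semantics. What is new there is that both steps follow from the rules of internal parametricity. Our size function is in the style of Gandy's numerical interpretation \cite{Gan80}. Its refinement in Section~\ref{sec:dependent} plays the role of the order on subterms and their types used by Dowek, Huet, and Werner \cite{DHW93}. Erasing dependencies is a standard tool in the metatheory of LF \cite{HHP93}.

\paragraph{Parametric type theory}
The use of $\Gel$-types to analyze polymorphic functions comes from \cite{BCM15,CH19}. The closest results to our main theorem are those on the type \eqref{eq:hoas} in \cite{Atk09,VND25}. They concern that encoding and use Kripke or additional nullary parametricity. We know of no earlier derivation of completeness from internal parametricity for all simple types, or for dependent types of arbitrary order.

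\paragraph{Higher inductive types}
Lemma~\ref{lem:transpose} expresses that $\Gel$ provides a right adjoint to $\forall\bx$. This idea is developed by Nuyts and Devriese \cite{ND24} under the name \emph{transpension}, and Theorem~\ref{thm:pushout} is the corresponding argument that a left adjoint preserves colimits. Lemma~\ref{lem:functional} replaces the separate graph lemmas that \cite{CH19} proves for suspensions and smash products. The proof of Theorem~\ref{thm:yoneda} follows the Yoneda lemma of Riehl and Shulman \cite{RS17}, with functional lines in place of covariant families. Church encodings of higher inductive types, the case $G=X$, were analyzed for closed terms by Uemura \cite{Uem17} and in cohesive type theory by Aberl\'e \cite{Abe24}.

\paragraph{Future work}
Theorem~\ref{thm:lf} allows hypotheses of any order but no higher inductive types, while Theorem~\ref{thm:yoneda} allows higher inductive types but only first-order hypotheses. We have not proved a common generalization. For example, we do not know whether $(X:\UU)\to\susp(X\to X)$ is contractible.

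Proposition~\ref{prop:limits} also leaves open the case of nested type quantifiers that occur only in positive position. The obstacle there is size: the family $\Head_m$ becomes large, so its $\Gel$-type no longer lies in $\UU$.

\begin{thebibliography}{99}

\bibitem{Abe24} C.~B. Aberl\'e. Parametricity via cohesion. In \emph{MFPS}, 2024. arXiv:2404.03825.

\bibitem{AL00a} S. Abramsky and M. Lenisa. Axiomatizing fully complete models for ML polymorphic types. In \emph{MFCS}, LNCS 1893, 141--151, 2000.

\bibitem{AL00b} S. Abramsky and M. Lenisa. A fully complete PER model for ML polymorphic types. In \emph{CSL}, LNCS 1862, 140--155, 2000.

\bibitem{ACKS24} T. Altenkirch, Y. Chamoun, A. Kaposi, and M. Shulman. Internal parametricity, without an interval. \emph{Proc. ACM Program. Lang.} 8(POPL), 2024.

\bibitem{Atk09} R. Atkey. Syntax for free: representing syntax with binding using parametricity. In \emph{TLCA}, 2009.

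\bibitem{Bar91} H. Barendregt. Introduction to generalized type systems. \emph{J. Funct. Program.} 1(2), 1991.

\bibitem{BCM15} J.-P. Bernardy, T. Coquand, and G. Moulin. A presheaf model of parametric type theory. In \emph{MFPS}, 2015.

\bibitem{CH19} E. Cavallo and R. Harper. Parametric cubical type theory. arXiv:1901.00489, 2019.

\bibitem{CH19b} E. Cavallo and R. Harper. Higher inductive types in cubical computational type theory. \emph{Proc. ACM Program. Lang.} 3(POPL), 2019.

\bibitem{CH21} E. Cavallo and R. Harper. Internal parametricity for cubical type theory. \emph{Log. Methods Comput. Sci.} 17(4), 2021.

\bibitem{vD18} F. van Doorn. \emph{On the Formalization of Higher Inductive Types and Synthetic Homotopy Theory}. PhD thesis, Carnegie Mellon University, 2018.

\bibitem{DHW93} G. Dowek, G. Huet, and B. Werner. On the definition of the eta-long normal form in type systems of the cube. In \emph{Informal Proceedings of the Workshop on Types for Proofs and Programs}, 1993.

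\bibitem{Gan80} R.~O. Gandy. Proofs of strong normalization. In \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}. Academic Press, 1980.

\bibitem{HHP93} R. Harper, F. Honsell, and G. Plotkin. A framework for defining logics. \emph{J. ACM} 40(1), 1993.

\bibitem{HL07} R. Harper and D.~R. Licata. Mechanizing metatheory in a logical framework. \emph{J. Funct. Program.} 17(4--5), 2007.

\bibitem{JT93} A. Jung and J. Tiuryn. A new characterization of lambda definability. In \emph{TLCA}, 1993.

\bibitem{ND24} A. Nuyts and D. Devriese. Transpension: the right adjoint to the Pi-type. \emph{Log. Methods Comput. Sci.} 20(2), 2024.

\bibitem{Pis19} P. Pistone. On completeness and parametricity in the realizability semantics of System F. \emph{Log. Methods Comput. Sci.} 15(4), 2019.

\bibitem{Plo80} G.~D. Plotkin. Lambda-definability in the full type hierarchy. In \emph{To H.~B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism}. Academic Press, 1980.

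\bibitem{RS17} E. Riehl and M. Shulman. A type theory for synthetic $\infty$-categories. \emph{Higher Structures} 1(1), 2017.

\bibitem{Uem17} T. Uemura. Homotopies for free! arXiv:1701.07937, 2017.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem{VND24} A. Van Muylder, A. Nuyts, and D. Devriese. Internal and observational parametricity for Cubical Agda. \emph{Proc. ACM Program. Lang.} 8(POPL), 2024.

\bibitem{VND25} A. Van Muylder, A. Nuyts, and D. Devriese. Nominal type theory by nullary internal parametricity. arXiv:2512.09464, 2025.

\end{thebibliography}

\end{document}
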